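\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Assumption}{Assumption}
\newcommand{\Sym}{\operatorname{Sym}(n)}

\title[Improved regularity at critical points]{A short proof of improved regularity at critical points for fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nascimento, S\'a, Sobral and Teixeira on improved $C^{1,\alpha}$ regularity at vanishing critical points of solutions to $F(x,D^2u)=f(x,u,Du)$. A single rescaling, at the largest radius where the desired gradient bound fails, replaces both the iteration over scales and the bootstrap over exponents. The argument also attains the optimal exponent dictated by scaling, whenever it lies below the regularity threshold of the homogeneous equation.
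\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study viscosity solutions of the uniformly elliptic equation
\begin{equation}\label{maineq}
F(x,D^2u)=f(x,u,Du)
\end{equation}
near points where both $u$ and $Du$ vanish. If the source is only known to be in $L^p$, with $p>n$, Caffarelli's theory \cite{Caf} makes the gradient H\"older continuous, but in general with an exponent no larger than $1-n/p$; see \cite{T}. A second limitation, unrelated to the source, is the exponent $\alpha_*$ of the homogeneous equation, defined in Section~\ref{sec:hyp}.

Nascimento, S\'a, Sobral and Teixeira discovered that the first limitation can be overcome at such points. Suppose that
\[
|f(x,s,\xi)|\le q(x)\,|s|^m\min\{1,|\xi|^\gamma\},\qquad q\in L^p .
\]
Their main result, \cite[Theorem 1]{NSST}, states that if $u(x_0)=|Du(x_0)|=0$, then
\begin{equation}\label{their}
|u(x)|\le C|x-x_0|^{1+\epsilon}
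\quad\text{for every}\quad
\epsilon<\min\left\{\frac{m+1-n/p}{(1-m-\gamma)_+},\,\alpha_*\right\}.
\end{equation}

The difficulty is a circularity. The decay of $u$ comes from the decay of the source, which in turn comes from that of $u$ and $Du$. In \cite[Section 4 and Appendix B]{NSST} this is resolved in stages. An approximation lemma is iterated over a sequence of scales to improve the growth exponent of $u$, and another lemma transfers the gain to $Du$. The cycle is then repeated, and the limit of the resulting sequence of exponents is computed.

We avoid these stages by looking at the \emph{largest} radius $r$ at which $\sup_{B_r(x_0)}|Du|\ge kr^\epsilon$, where $k$ is large. At greater radii the desired gradient bound holds by definition. Since $u(x_0)=0$, it controls $u$ too, and hence the whole source. After rescaling by $r$ the source is therefore negligible, while the gradient has a prescribed size on $B_1$ and grows too slowly for a solution of the homogeneous equation. The proof takes less than a page, and treats all values of $m$ and $\gamma$ with one inequality. It uses three classical facts, all of which are also used in \cite{NSST}: Caffarelli's local estimate with some small exponent, stability of viscosity solutions, and the estimate that defines $\alpha_*$. It also allows $\epsilon$ to equal the first entry of the minimum in \eqref{their}, provided this entry is smaller than $\alpha_*$.

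Rescaling at an extremal radius is an established technique, and we claim no novelty for it. It appears in Simon's proof of the Schauder estimates \cite{Si}, in growth estimates at free boundaries \cite{CKS}, and in the blow-up method of Serra \cite{Se}. The closest works known to us concern two-phase dead-core problems. Dos Prazeres, Teymurazyan and Urbano \cite{PTU} obtain sharp growth at branching points for a nonlocal equation, by blowing up H\"older seminorms and proving a Liouville theorem. They then deduce gradient growth by a second blow-up, normalized by the supremum of the gradient. Bessa, da Silva, Hu and Soares \cite{BSHS} use blow-up and a Liouville theorem for fully nonlinear equations with gradient terms and bounded coefficients, at points where the Hessian also vanishes. These results do not cover \eqref{their}. Here the supremum of the gradient is the only quantity we follow, and the argument closes in one fixed ball, with no entire limit and no Liouville theorem. We do not address the other theorems of \cite{NSST}, nor the endpoint $\alpha_*$, for which see \cite{ST}.

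The paper is arranged as follows. Section~\ref{sec:hyp} contains the hypotheses, the classical tools and the statement. In Section~\ref{sec:sharp} we show that the scaling exponent is optimal. The theorem is proved in Section~\ref{sec:proof}. Appendix~\ref{app} checks two routine points about the notion of solution, which are needed only to apply the classical theory to \eqref{maineq} and are taken for granted in \cite{NSST}.

\section{Hypotheses and main result}\label{sec:hyp}

\subsection{Preliminary definitions}

Fix $0<\lambda\le\Lambda$ and $n<p<\infty$. (A bounded weight $q$ lies in every $L^p$, so nothing is lost by taking $p$ finite.) For $M$ in the space $\Sym$ of symmetric matrices, let
\[
\mathcal M^+(M)=\sup\{\operatorname{Tr}(AM):\lambda I\le A\le\Lambda I\}.
\]
An operator $G\colon\Sym\to\mathbb R$ is \emph{$(\lambda,\Lambda)$-elliptic} if $G(M)-G(N)\le\mathcal M^+(M-N)$ for all $M,N$.

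\begin{definition}\label{def:visc}
A continuous function $u$ satisfies $\mathcal G(x,u,Du,D^2u)\ge0$ in the viscosity sense if
\[
\operatorname*{ess\,lim\,sup}_{x\to z}\ \mathcal G\big(x,u(x),D\varphi(x),D^2\varphi(x)\big)\ge0
\]
whenever $\varphi\in W^{2,p}_{\rm loc}$ and $u-\varphi$ has a local maximum at $z$. The reverse inequality is defined with local minima and the essential lower limit. A solution satisfies both inequalities, and it is \emph{normalized} if $|u|\le1$.
\end{definition}

These are the $L^p$-viscosity solutions of \cite{CCKS}. For continuous $f$ one may test only with $C^2$ functions, as in \cite{NSST}; this gives the same solutions of \eqref{maineq}, by Lemma~\ref{lem:tests}. We write $|G(x,D^2u)|\le g$ for the pair of viscosity inequalities $G(x,D^2u)\ge-g$ and $G(x,D^2u)\le g$.

Call $\alpha\in(0,1)$ \emph{admissible} if there is a constant $C_\alpha$ such that
\[
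\|h\|_{C^{1,\alpha}(B_{3/4})}\le C_\alpha\|h\|_{L^\infty(B_1)}
\]
for every $(\lambda,\Lambda)$-elliptic $G$ and every solution $h\in C(\overline{B_1})$ of $G(D^2h)=0$ in $B_1$. As in \cite{NSST}, $\alpha_*\in(0,1]$ is the supremum of the admissible exponents. If $\alpha$ is admissible and $h\in C(\overline{B_R})$ solves such an equation in $B_R$, with $R\ge2$, then the estimate for $h(R\,\cdot)$ gives
\begin{equation}\label{hom}
\max_{\overline{B_1}}|Dh-Dh(0)|\le C_\alpha R^{-1-\alpha}\|h\|_{L^\infty(B_R)} .
\end{equation}

\subsection{Assumptions and results}

We work under the hypotheses of \cite[Theorem 1]{NSST}, with a constant $K$ recording the size of the data.

\begin{Assumption}\label{A1}
For each $x$, the operator $F(x,\cdot)$ is $(\lambda,\Lambda)$-elliptic and $|F(x,0)|\le K$.
\end{Assumption}

\begin{Assumption}\label{A2}
There is a nondecreasing function $\omega$, with $\omega(0^+)=0$, such that
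\[
|F(x,M)-F(y,M)|\le\omega(|x-y|)\,(1+\|M\|).
\]
\end{Assumption}

\begin{Assumption}\label{A3}
There are $m,\gamma\ge0$ and $q\ge0$, with $\|q\|_{L^p(B_1)}\le K$, such that
\[
|f(x,s,\xi)|\le q(x)\,|s|^m\min\{1,|\xi|^\gamma\}.
\]
\end{Assumption}

A constant is \emph{universal} if it depends only on $n,p,\lambda,\Lambda,m,\gamma,\omega$ and $K$. We shall use two classical results.

\begin{proposition}[Caffarelli's estimate]\label{caff}
Let $B'\Subset B$ be balls and let $G$ satisfy Assumptions \ref{A1} and \ref{A2} in $B$. If $|G(x,D^2v)|\le g$ in $B$ and $\|v\|_{L^\infty(B)}+\|g\|_{L^p(B)}\le T$, then
\[
\|v\|_{C^{1,\alpha_0}(\overline{B'})}\le C,
\]
where $\alpha_0>0$ is universal and $C$ depends only on $B$, $B'$, $T$ and universal constants.
\end{proposition}

See \cite{Caf} and \cite[Theorem 8.3]{CC}, and for measurable sources \cite[Theorem 2.1]{Sw} or \cite[Theorem 1.1 and the remarks after it]{N}. There the estimate is stated for an equation with $G(x,0)=0$. The form above follows from Lemma~\ref{lem:freeze}, after moving $G(x,0)$ to the right-hand side.

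\begin{proposition}[Stability]\label{stab}
Let $G_k$ satisfy Assumptions \ref{A1} and \ref{A2} in a ball $B$, and let $G_k(x,M)\to G(M)$ for all $x$ and $M$. If $|G_k(x,D^2v_k)|\le g_k$ in $B$, $\|g_k\|_{L^p(B)}\to0$ and $v_k\to h$ uniformly, then $G(D^2h)=0$ in $B$.
\end{proposition}

This is \cite[Theorem 3.8]{CCKS}. The hypothesis there, that $G_k(x,D^2\varphi)\to G(D^2\varphi)$ in $L^p$ for $\varphi\in W^{2,p}$, holds by dominated convergence.

A normalized solution of \eqref{maineq} in $B_1$ satisfies $|F(x,D^2u)|\le q$. By Proposition~\ref{caff} it belongs to $C^1(B_1)$, and
\begin{equation}\label{lip}
|Du|\le L\quad\text{in }\overline{B_{7/8}}
\end{equation}
with $L$ universal. We set
\[
\mathcal C(u)=\{x\in B_1: u(x)=|Du(x)|=0\},\qquad \sigma=m+1-\frac np>0 .
\]

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $u$ be a normalized viscosity solution of \eqref{maineq} in $B_1$. Suppose that
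\begin{equation}\label{range}
0<\epsilon<\alpha_*\qquad\text{and}\qquad(1-m-\gamma)\,\epsilon\le\sigma .
\end{equation}
Then, for every $x_0\in\mathcal C(u)\cap\overline{B_{3/4}}$,
\begin{align}
\sup_{B_r(x_0)}|Du|&\le Cr^\epsilon&&\text{for }0<r\le\tfrac18,\label{grad}\\
|u(x)|&\le C|x-x_0|^{1+\epsilon}&&\text{for }x\in B_1,\label{growth}
\end{align}
where $C$ depends only on $\epsilon$ and universal constants.
\end{theorem}

The range \eqref{range} contains the range in \eqref{their}. The condition $|x_0|\le3/4$ says that the ball $B_{1/4}(x_0)$, on which \eqref{their} is asserted in \cite{NSST}, lies in $B_1$. For other $x_0$ the same proof applies with $1/8$ replaced by $(1-|x_0|)/2$, and $C$ then depends on this number as well.

Critical points at which $u$ does not vanish are covered by the case $m=0$.

\begin{corollary}
Let $u$ be as in Theorem~\ref{main}, and let $Du(x_0)=0$ with $|x_0|\le3/4$. If $0<\epsilon<\alpha_*$ and $(1-\gamma)\epsilon\le1-n/p$, then $|u(x)-u(x_0)|\le C|x-x_0|^{1+\epsilon}$ in $B_1$.
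\end{corollary}

Indeed, $(u-u(x_0))/2$ is a normalized solution for the operator $\frac12F(x,2M)$ and the source $\frac12f(x,u(x),2\xi)$, and this source is bounded by $2^\gamma q(x)\min\{1,|\xi|^\gamma\}$.

\subsection{Scaling properties}\label{sec:scal}

Let $u$ be as in Theorem~\ref{main}, let $0<r\le\min\{1,a\}$, and suppose that $B_{Rr}(x_0)\subset B_1$. Put
\begin{equation}\label{resc}
v(y)=\frac{u(x_0+ry)}{ar},\qquad G(y,M)=\frac ra\,F\Big(x_0+ry,\frac arM\Big).
\end{equation}
Then $G(y,D^2v)=\frac ra f(x_0+ry,\,arv,\,aDv)$ in $B_R$. Because $r/a\le1$, the operator $G$ satisfies Assumptions \ref{A1} and \ref{A2}, with the smaller modulus $t\mapsto\omega(rt)$.

Suppose now that $|v|\le N$ and $|Dv|<N$ in $B_R$. A test function is $C^1$, since $p>n$, and has the same gradient as $v$ at the contact point. Its gradient is thus smaller than $N$ near that point. By Assumption~\ref{A3}, we obtain $|G(y,D^2v)|\le g$ in $B_R$ with $g(y)=N^{m+\gamma}r^{m+1}a^{m+\gamma-1}q(x_0+ry)$, and so
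\begin{equation}\label{source}
\|g\|_{L^p(B_R)}\le KN^{m+\gamma}\,r^{\sigma}a^{m+\gamma-1}.
\end{equation}

\section{Sharpness}\label{sec:sharp}

The second condition in \eqref{range} is void when $m+\gamma\ge1$. In the remaining case it cannot be relaxed, even for classical solutions and the Laplacian.

\begin{proposition}
Let $m+\gamma<1$ and $\epsilon>\epsilon_0:=\sigma/(1-m-\gamma)$. Then \eqref{growth} does not hold with a constant depending only on $\epsilon$ and universal constants.
\end{proposition}

\begin{proof}
Choose $j$ with $j(1-m-\gamma)>2m+\gamma$. Let $U\in C^2(\mathbb R^n)$ be the radial solution of $\Delta U=|x|^j(1-|x|)_+$ with $U(0)=0$. Away from the origin, $0<|DU|\le1$ and $0<U\le|x|$. Near the origin, $U$ and $|DU|$ are comparable to $|x|^{j+2}$ and $|x|^{j+1}$. Hence $Q=\Delta U/(U^m|DU|^\gamma)$ is continuous and supported in $\overline{B_1}$.

For $0<\rho<1$, the function $u_\rho(x)=\rho^{1+\epsilon_0}U(x/\rho)$ is normalized in $B_1$, has $0\in\mathcal C(u_\rho)$, and solves
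\[
\Delta u_\rho=\rho^{-n/p}Q(x/\rho)\,|u_\rho|^m\min\{1,|Du_\rho|^\gamma\}.
\]
The $L^p$ norm of the weight does not depend on $\rho$. However, $u_\rho(\rho e_1)/\rho^{1+\epsilon}=U(e_1)\rho^{\epsilon_0-\epsilon}$ is unbounded as $\rho\to0$.
\end{proof}

\section{Improved \texorpdfstring{$C^{1,\alpha}$}{C1,alpha} regularity}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to prove \eqref{grad}. Indeed, \eqref{growth} then follows from $u(x_0)=0$ when $|x-x_0|\le1/8$, and from $|u|\le1$ otherwise. Fix an admissible $\alpha>\epsilon$, and then $R\ge2$ with
\[
C_\alpha R^{\epsilon-\alpha}<1 .
\]

\smallskip
\emph{Step 1: the choice of scale.}
Suppose that \eqref{grad} fails for every $C=k\in\mathbb N$. Then there are normalized solutions $u_k$, of equations with the same universal data, and points $x_k\in\mathcal C(u_k)\cap\overline{B_{3/4}}$ such that
\[
S_k(r):=\max_{\overline{B_r(x_k)}}|Du_k|\ge kr^\epsilon\quad\text{for some }r\in(0,\tfrac18].
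\]
Since $S_k$ is continuous, there is a \emph{largest} such radius $r_k$. Put $a_k=S_k(r_k)$. By \eqref{lip},
\begin{equation}\label{key}
kr_k^\epsilon\le a_k\le L .
\end{equation}
In particular $r_k\le a_k$ and $r_k\to0$. For large $k$ we have $Rr_k\le1/8$, and the maximality of $r_k$ gives
\[
S_k(Rr_k)<k(Rr_k)^\epsilon\le R^\epsilon a_k .
\]
Define $v_k$ and $G_k$ by \eqref{resc}, with $(x_0,r,a)=(x_k,r_k,a_k)$. Then $0\in\mathcal C(v_k)$, and therefore
\begin{equation}\label{vk}
\max_{\overline{B_1}}|Dv_k|=1,\qquad
\max_{\overline{B_R}}|Dv_k|<R^\epsilon,\qquad
\max_{\overline{B_R}}|v_k|\le R^{1+\epsilon}.
\end{equation}

\smallskip
\emph{Step 2: the source disappears.}
By Section~\ref{sec:scal}, with $N=R^{1+\epsilon}$, we have $|G_k(y,D^2v_k)|\le g_k$ in $B_R$, where $g_k$ obeys \eqref{source}. The number $\kappa=\sigma/\epsilon+m+\gamma-1$ is nonnegative by \eqref{range}. Using both inequalities in \eqref{key}, we get
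\[
r_k^{\sigma}a_k^{m+\gamma-1}\le k^{-\sigma/\epsilon}a_k^{\kappa}\le k^{-\sigma/\epsilon}L^{\kappa}\longrightarrow0 .
\]
Hence $\|g_k\|_{L^p(B_R)}\to0$.

\smallskip
\emph{Step 3: the limit.}
The operators $G_k(0,\cdot)$ are uniformly Lipschitz and bounded at $M=0$, and the modulus $\omega(r_k\,\cdot)$ tends to zero. Along a subsequence, $G_k(y,M)$ therefore converges to a $(\lambda,\Lambda)$-elliptic operator $G(M)$. By \eqref{vk} and Proposition~\ref{caff}, along a further subsequence $v_k\to h$ uniformly in $\overline{B_R}$ and $Dv_k\to Dh$ uniformly in $\overline{B_1}$. Proposition~\ref{stab} gives $G(D^2h)=0$ in $B_R$. Since $Dh(0)=0$, we conclude from \eqref{vk} and \eqref{hom} that
\[
1=\max_{\overline{B_1}}|Dh|\le C_\alpha R^{-1-\alpha}R^{1+\epsilon}<1 ,
\]
a contradiction.
\end{proof}

\appendix

\section{On the notion of solution}\label{app}

The two lemmas below are standard, and involve neither critical points nor the exponents $m$ and $\gamma$. We include proofs because the usual statements require $f$ to be Lipschitz in the gradient. The arguments are those of \cite[Section 1]{Sw} and \cite[Proposition 2.9]{CCKS}; see also \cite{Sch} on differential inequalities. We use the following facts from \cite[Section 3]{CCKS}, and \cite[Chapters 7 and 8]{CC} for the regularity in (c). Here $G$ satisfies Assumptions \ref{A1} and \ref{A2} in a ball $B$, and $g\in L^p(B)$.

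\begin{enumerate}
\item[(a)] If $|G(x,D^2v)|\le g$, then $v$ has a second order Taylor expansion almost everywhere, and its pointwise Hessian satisfies the same inequality almost everywhere. For a function in $W^{2,p}$, the pointwise Hessian exists and equals the weak one almost everywhere.
\item[(b)] (Aleksandrov--Bakelman--Pucci.) If $w\in C(\overline B)$ satisfies $\mathcal M^+(D^2w)\ge-g$ and $\max_{\overline B}w>\max_{\partial B}w$, then $w$ is touched from above by affine functions on a set of positive measure.
\item[(c)] If $e$ is smooth in $\overline B$, there is $\psi\in C^2(B)$ with $\mathcal M^+(D^2\psi)=-e$ and $\|\psi\|_{W^{2,p}(B')}\le C(B')\|e\|_{L^p(B)}$ for every ball $B'\Subset B$.
\end{enumerate}

\begin{lemma}\label{lem:freeze}
If $|G(x,D^2v)|\le g$ in $B$, then $v$ is a viscosity solution of $G(x,D^2v)=\tilde g$ for some $\tilde g$ with $|\tilde g|\le g$.
\end{lemma}

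\begin{proof}
By (a), we may set $\tilde g(x)=G(x,D^2v(x))$ almost everywhere. Let $v-\varphi$ have a local maximum at $z$, which we make strict by adding $|x-z|^4$ to $\varphi$. The function $w=v-\varphi$ satisfies $\mathcal M^+(D^2w)\ge-g-|G(x,D^2\varphi)|$. By (a) and (b), every small ball centered at $z$ contains a set of positive measure on which $D^2v\le D^2\varphi$. On that set $G(x,D^2\varphi)\ge\tilde g$, which proves the subsolution property. The supersolution property is symmetric.
\end{proof}

\begin{lemma}\label{lem:tests}
Let $F$ satisfy Assumptions \ref{A1} and \ref{A2}, and let $f$ be continuous. If $u$ satisfies Definition~\ref{def:visc} for \eqref{maineq} with $C^2$ test functions, then it does so with $W^{2,p}$ test functions.
\end{lemma}

\begin{proof}
Suppose that the subsolution inequality fails for some $\varphi\in W^{2,p}_{\rm loc}$ at a local maximum $z$ of $u-\varphi$, again taken to be strict. Put $c=f(z,u(z),D\varphi(z))$. As $f(x,u,D\varphi)$ is continuous, there are $\delta>0$ and a small ball $B$ centered at $z$ such that $F(x,D^2\varphi)\le c-\delta$ almost everywhere in $B$.

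Let $\varphi_j$ be mollifications of $\varphi$. The continuous functions $(F(x,D^2\varphi_j)-c+\delta)_+$ tend to zero in $L^p(B)$, so they lie below smooth functions $e_j$ that do the same. Take $\psi_j$ from (c), with $e=e_j$. Then $\phi_j=\varphi_j+\psi_j$ is $C^2$, satisfies $F(x,D^2\phi_j)\le c-\delta$, and converges to $\varphi$ in $C^1_{\rm loc}(B)$ because $p>n$. Hence $u-\phi_j$ has local maxima at points $z_j\to z$, and
\[
c-\delta\ge F(z_j,D^2\phi_j(z_j))\ge f(z_j,u(z_j),D\phi_j(z_j))\longrightarrow c,
\]
which is impossible. Supersolutions are treated in the same way.
\end{proof}

\end{document}
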